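\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,hmargin=3cm,vmargin=3.3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cj}{\overline}
\newcommand{\vfi}{\varphi}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\diffA}{\mathrm{dA}}
\newcommand{\Ordo}{\mathrm{O}}
\DeclareMathOperator{\I}{Im}

\begin{document}

\title[Bergman polynomials for domains with corners]
{A short proof of the asymptotics of Bergman polynomials for domains with
reflection-invariant corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a Jordan domain with corners whose conformal map onto the unit disk
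continues analytically past the boundary. Mi\~na-D\'iaz and Wennman showed that
the Carleman-type asymptotic formula for the Bergman polynomials $p_n$ of $D$
persists across the boundary, away from the corners, and on a maximal open subset
of $D$, with relative error $\Ordo(n^{-1}\log n)$. We give a short proof, which
also improves the error to $\Ordo(n^{-1})$. It rests on an $L^2$ identity for the
Cauchy transform of $\cj{p_n}$ and on one contour deformation at the corners. No
earlier result on Bergman or Faber polynomials is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bergman polynomials and their zeros}
Let $D$ be the interior of a Jordan curve $L\subset\C$. We put
$\diffA=\pi^{-1}\diff x\,\diff y$ and write $\|f\|_E$ for the norm of $f$ in
$L^2(E,\diffA)$. The Bergman polynomials of $D$ are the polynomials
$p_n(z)=\lambda_nz^n+\cdots$, $\lambda_n>0$, determined by
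\[
\int_D p_n\,\cj{p_m}\,\diffA=\delta_{nm},\qquad n,m\ge0 .
\]
The open unit disk and the unit circle are denoted by $\D$ and $\T$, and
$\vfi:D\to\D$ is a fixed conformal map.

The location of the zeros of $p_n$ depends on whether $\vfi$ can be continued
past $L$. If it cannot, then by a theorem of Levin, Saff and Stylianopoulos
\cite{LSS} the zeros accumulate at every point of $L$. For the equilateral
triangle and the square, where it can, Maymeskul and Saff \cite{MS} showed that
the zeros lie on the segments from the center to the vertices. These two domains
belong to the following class, introduced by Mi\~na-D\'iaz and Wennman \cite{MW}.

\begin{definition}
We say that $D$ has \emph{reflection-invariant corners}, and write
$D\in\mathcal A_1$, if $\vfi$ is analytic in a neighborhood of $\cj D$ and the
set $C(L):=\{z\in L:\vfi'(z)=0\}$ is not empty.
\end{definition}

For such a domain, $C(L)$ is finite and $L\setminus C(L)$ consists of analytic
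arcs. At each point of $C(L)$ two of them meet at an interior angle $\pi/m$,
where $m\ge 2$ is an integer.

\subsection{Strong asymptotics on a maximal open set}
Put $\Omega=\cj\C\setminus\cj D$, and let $\phi$ map $\Omega$ conformally onto
$\{|w|>1\}$, with $\phi(\infty)=\infty$ and $\gamma:=\phi'(\infty)>0$. Its
inverse is called $\psi$. The maps $\vfi$, $\phi$ and $\psi$ extend to
homeomorphisms of the closed domains.

The formula $p_n\sim\sqrt{n+1}\,\phi'\phi^n$ in $\Omega$ is due to Carleman
\cite{Carleman} for analytic $L$, to Suetin \cite{Suetin} for smooth $L$, and to
Stylianopoulos \cite{Sty} for piecewise analytic $L$ without cusps. In the last
case, Beckermann and Stylianopoulos \cite{BS} obtained the relative error
$\Ordo(n^{-1})$ on closed subsets of $\Omega$. The main theorem of \cite{MW}
carries the formula into $D$ when $D\in\mathcal A_1$. We prove it in the
following form.

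\begin{theorem}\label{thm:main}
Let $D\in\mathcal A_1$. There are an open set
$\Omega^*\supset\cj\Omega\setminus C(L)$ and a univalent map
$\Phi:\Omega^*\to\cj\C$, equal to $\phi$ on $\Omega$, for which
\begin{equation}\label{eq:main}
p_n(z)=\sqrt{n+1}\,\Phi'(z)\Phi(z)^n\bigl(1+\Ordo(n^{-1})\bigr),
\qquad n\to\infty,
\end{equation}
uniformly on every closed subset of $\cj\C$ contained in $\Omega^*$.
\end{theorem}

The set $\Omega^*$ and the map $\Phi$, defined in \eqref{eq:Omega*} below, are
those of \cite{MW}, and $\Omega^*$ cannot be enlarged
(Proposition~\ref{prop:max}). In \cite[Thm.~1.3]{MW} the error is
$\Ordo(n^{-1}\log n)$, and the authors remark that the logarithm is probably an
artifact. The theorem shows in particular that zeros of the $p_n$ can accumulate
on $L$ only at the corners.

The proof in \cite{MW} is the only earlier one known to us, and we keep its
outline: an estimate outside $L$, an estimate inside $L$, and a gluing step.
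There, the first step draws on the quasiconformal and Grunsky matrix estimates of
\cite{Sty,BS} and on the asymptotics of Faber polynomials \cite{MD09}. The second
uses \cite{Sty} again, together with a series for $p_n$ whose coefficients are
defined recursively. The third is a Phragm\'en--Lindel\"of argument in a
shrinking band. Here the first two steps are read off from a single boundary
identity (Lemma~\ref{lem:split}), and the third is the sub-mean value inequality.
Apart from basic function theory, we use only the standard properties of the
Cauchy transform stated in \eqref{eq:cauchy}.

Several ingredients have a history. The Cauchy transform of $\cj{p_n}$ is an
entry in the matrix $\bar\partial$-problem of Its and Takhtajan \cite{IT}, and
Hedenmalm \cite{Hed} based an asymptotic method for smooth weights on that
problem. Our Lemma~\ref{lem:corner} takes the place of \cite[Thm.~2.4]{Sty}, the
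identity \eqref{eq:energy} is a relative of \cite[Lemma~2.4]{Sty}, and the
coefficient bounds in Lemma~\ref{lem:split} resemble those of \cite[\S2]{BS}. The
integral kernel in \eqref{eq:rep}, the set $D_1$ and the residue computation come
from the work of Mi\~na-D\'iaz \cite{MD08} and of Dragnev and Mi\~na-D\'iaz
\cite{DMD} on analytic curves, as adapted in \cite{MW}. Lemma~\ref{lem:glue} is
an easy case of classical results on subharmonic functions with a given majorant,
see Domar \cite{Domar}. What we add is the observation that \eqref{eq:energy} and
Lemma~\ref{lem:corner} combine into the one-line estimate \eqref{eq:loop}, which
controls $p_n$ on both sides of $L$ at once.

\section{Strong asymptotics across $L$}\label{sec:overview}

From now on $D\in\mathcal A_1$ and $N:=n+1$. The letters $c$, $C$ and $M$ stand
for positive constants that do not depend on $n$.

\subsection{Behavior of $p_n$ on $\Omega$}
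The relative error $A_n:=p_n/(\sqrt N\,\phi'\phi^n)-1$ is analytic in $\Omega$,
including the point at infinity.

\begin{proposition}\label{prop:ext}
There is a constant $C$ such that
\[
|A_n(z)|\le\frac{C}{N\,(1-|\phi(z)|^{-1})^2},\qquad z\in\Omega,\quad n\ge0 .
\]
\end{proposition}

\subsection{Behavior of $p_n$ on $D$}
We recall the construction in \cite{MW}. Let $\mu\in[0,1)$ be the least number
such that $\vfi$ continues meromorphically to
$\cj D\cup\{z\in\Omega:|\phi(z)|<1/\mu\}$. The function
\[
h:=\vfi\circ\psi
\]
is meromorphic for $1<|w|<1/\mu$, is continuous up to $\T$, and restricts to an
orientation-preserving homeomorphism of $\T$. By the reflection principle, the
rule $h(1/\cj w)=1/\cj{h(w)}$ extends it meromorphically to $\mu<|w|<1/\mu$. In
particular, $h$ is analytic near $\T$, even at the points corresponding to
corners.

For $z\in D$, let $r(z)<1$ be the largest modulus of a zero of $h-\vfi(z)$ in
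$\mu<|w|<1$, with $r(z):=\mu$ if there is no such zero. Let $D_1$ be the set of
$z\in D$ for which exactly one of these zeros, counted with multiplicity, has
modulus $r(z)$, and call that zero $\phi_1(z)$. Define
\begin{equation}\label{eq:Omega*}
\Omega^*:=D_1\cup\bigl(\cj\Omega\setminus C(L)\bigr),\qquad
\Phi:=\begin{cases}\phi_1&\text{on }D_1,\\
\phi&\text{on }\cj\Omega\setminus C(L).\end{cases}
\end{equation}

\begin{proposition}\label{prop:int}
The set $\Omega^*$ is open and $\Phi$ is univalent on it, so that
$A_n:=p_n/(\sqrt N\,\Phi'\Phi^n)-1$ is analytic in $\Omega^*$. For each
$z_0\in\Omega^*\cap\cj D$ there are a neighborhood $V\subset\Omega^*$ of $z_0$
and a constant $C$ such that
\[
|A_n(z)|\le\frac{C}{N\,(1-|\Phi(z)|)},\qquad z\in V\cap D,\quad n\ge0 .
\]
\end{proposition}

\subsection{Gluing the two estimates}
Both bounds blow up on $L$, but only like a power of the distance to $L$. For an
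analytic function this costs nothing.

\begin{lemma}\label{lem:glue}
Let $w_0\in\T$ and $s>0$. If $u$ is analytic for $|w-w_0|<2s$ and satisfies
$|u(w)|\le K\bigl||w|-1\bigr|^{-2}$ off $\T$, then $|u(w)|\le C_sK$ for
$|w-w_0|<s$, where $C_s$ depends only on $s$.
\end{lemma}

These three statements give Theorem~\ref{thm:main}. The next one is not needed
for the theorem. It recovers the $n$th root asymptotics of \cite[Thm.~2.3]{MW}
and the maximality of $\Omega^*$.

\begin{proposition}\label{prop:max}
{\rm(i)} For every $z\in D$, $\limsup_{n\to\infty}|p_n(z)|^{1/n}=r(z)$.

{\rm(ii)} Let $f$ be univalent on an open set $G\supset\Omega^*$, with $f=\phi$
on $\Omega$. If $p_n=\sqrt N f'f^n(1+\mathrm{o}(1))$ locally uniformly on $G$,
then $G=\Omega^*$.
\end{proposition}

\section{Auxiliary estimates}

The corners are dealt with once and for all in the first lemma.

\begin{lemma}\label{lem:corner}
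There is a constant $M\ge1$, depending only on $D$, such that every function $U$
continuous on $\cj D$ and analytic in $D$ satisfies
\[
\Bigl|\frac{k}{2\pi i}\int_\T U(\psi(w))\,w^{k-1}\,\diff w\Bigr|\le M\|U'\|_D,
\qquad k=1,2,\dots
\]
\end{lemma}

\begin{proof}
Put $F=U\circ\vfi^{-1}$, so that $U\circ\psi=F\circ h$ on $\T$ and
$\|F'\|_\D=\|U'\|_D$. By homogeneity, and by approximating $F(\zeta)$ with
$F(t\zeta)$, $t\uparrow1$, we may assume that $F$ is analytic on $\cj\D$ and
$\|F'\|_\D\le1$. Then $|F'(\zeta)|\le(1-|\zeta|^2)^{-1}$, so the
$2\pi$-periodic function $g(x):=\frac{\diff}{\diff x}F(e^{ix})$ satisfies
\begin{equation}\label{eq:g}
|g(x+iy)|\le\frac{e^{-y}}{1-e^{-2y}}\le\frac1{2y},\qquad y>0 .
\end{equation}
Write $h(e^{i\theta})=e^{i\eta(\theta)}$, with $\eta$ real-analytic and strictly
increasing, and let $\chi=\eta^{-1}$. An integration by parts and the
substitution $x=\eta(\theta)$ give
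\begin{equation}\label{eq:I}
k\int_\T F(h(w))\,w^{k-1}\,\diff w=-\int_0^{2\pi}g(x)\,e^{ik\chi(x)}\,\diff x .
\end{equation}
We shall push this integral into the upper half-plane.

Fix a real $x_0$. The function $\eta-x_0$ vanishes at $\chi(x_0)$ to some odd
order $\nu$, so near that point it is the $\nu$th power of a real-analytic
function with positive derivative. Inverting, we get
\[
\chi(x)=\sigma\bigl((x-x_0)^{1/\nu}\bigr)\qquad\text{for real $x$ near $x_0$},
\]
where the root is the real one, and $\sigma$ is analytic near $0$ and real on the
real axis, with $\sigma'(0)>0$. Hence $\I\sigma(u)\ge c\I u$ for small $u$ with
$\I u\ge0$. The formula therefore continues $\chi$, from the right and from the
left of $x_0$, into two small quarter-disks in the upper half-plane, and
$\I\chi\ge0$ there. On the common vertical side the two continuations equal
\[
\chi_\pm(x_0+iy)=\sigma\bigl(\pm e^{\pm i\pi/(2\nu)}y^{1/\nu}\bigr),
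\]
and they agree if $\nu=1$. With new constants, $\I\chi_\pm\ge cy^{1/\nu}$ and
$|\chi_+-\chi_-|\le Cy^{1/\nu}$. Consequently, for small $y>0$ and all $k\ge1$,
\begin{equation}\label{eq:jump}
\bigl|e^{ik\chi_+}-e^{ik\chi_-}\bigr|\le Cky^{1/\nu}e^{-cky^{1/\nu}}
\qquad\text{at }x_0+iy .
\end{equation}

Choose $0=x_0<x_1<\dots<x_m=2\pi$ so that $\nu=1$ at all other points of
$[0,2\pi]$. By compactness, there is $\delta>0$ such that $\chi$ extends from
each interval $[x_{j-1},x_j]$ to the rectangle $[x_{j-1},x_j]\times[0,\delta]$,
continuously, analytically in the interior, and with $\I\chi\ge0$, and such that
\eqref{eq:jump} holds above each $x_j$ for $0<y\le\delta$. Apply Cauchy's theorem
to $ge^{ik\chi}$ in each rectangle. By \eqref{eq:g}, the top sides contribute at
most $\pi/\delta$ to \eqref{eq:I}. The vertical sides form $m$ oppositely
oriented pairs, the first side being matched with the last by periodicity. By
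\eqref{eq:g} and \eqref{eq:jump}, each pair contributes at most
\[
\int_0^\infty Cky^{1/\nu}e^{-cky^{1/\nu}}\,\frac{\diff y}{2y}=\frac{C\nu}{2c}.
\]
None of these bounds depends on $k$ or $F$.
\end{proof}

We need the following standard facts, see \cite[Ch.~V]{Ahlfors}. If $v$ is
bounded, measurable and compactly supported, then its Cauchy transform
$W(z)=\int v(\zeta)(z-\zeta)^{-1}\diffA(\zeta)$ is continuous on $\cj\C$, and its
distributional derivatives satisfy
\begin{equation}\label{eq:cauchy}
\bar\partial W=v,\qquad \|\partial W\|_\C=\|v\|_\C .
\end{equation}
The second equality is the $L^2$ isometry of the Beurling transform.

\begin{lemma}\label{lem:split}
Let $P$ be a primitive of $p_n$, and write $P(\psi(w))=\sum_{k\le N}a_kw^k$ for
$|w|>1$. There are functions $U$ and $B(w)=\sum_{k\ge N}b_kw^k$, analytic in $D$
and $\D$ respectively and continuous up to the boundary, such that
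\begin{equation}\label{eq:split}
P\circ\psi=B+\cj{U\circ\psi}\qquad\text{on }\T .
\end{equation}
With $a_k=0$ for $k>N$ and $b_k=0$ for $k<N$, we have
\begin{equation}\label{eq:coef}
\bigl|ka_k-\sqrt N\delta_{kN}\bigr|\le\frac{M^2}{\sqrt N},\quad
\bigl|kb_k-\sqrt N\delta_{kN}\bigr|\le\frac{M^2}{\sqrt N},\quad
|ka_{-k}|\le M,\qquad k\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
W(z):=\int_D\frac{\cj{p_n(\zeta)}}{z-\zeta}\,\diffA(\zeta),\qquad
U:=\cj P-W,\qquad B(w):=\cj{W(\psi(1/\cj w))}.
\]
Then \eqref{eq:split} holds by definition. By \eqref{eq:cauchy}, $U$ is analytic
in $D$, where $\partial W=-U'$, and $W$ is analytic in $\Omega$. Expanding the
Cauchy kernel at infinity and using orthogonality, we find
$W(z)=\lambda_n^{-1}z^{-N}+\Ordo(z^{-N-1})$. Thus $B$ has the stated form, and
\[
b_N=\frac{\gamma^N}{\lambda_n}>0,\qquad a_N=\frac{\lambda_n}{N\gamma^N},
\qquad Na_Nb_N=1 .
\]
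Since the Dirichlet integral is conformally invariant,
$\|W'\|_\Omega^2=\|B'\|_\D^2=\sum k|b_k|^2$. With $\varepsilon:=\|U'\|_D$, the
isometry in \eqref{eq:cauchy} therefore reads
\begin{equation}\label{eq:energy}
\varepsilon^2+\sum_{k\ge N}k|b_k|^2=\|p_n\|_D^2=1 .
\end{equation}
In particular, $b_N\le N^{-1/2}$. By \eqref{eq:split}, $a_k-b_k$ is the $k$th
Fourier coefficient of $\cj{U\circ\psi}$, so Lemma~\ref{lem:corner} gives
\begin{equation}\label{eq:diff}
|ka_k-kb_k|\le M\varepsilon,\qquad k\ge1 .
\end{equation}
Combining \eqref{eq:energy} with the case $k=N$ of \eqref{eq:diff}, we obtain
\begin{equation}\label{eq:loop}
\varepsilon^2\le1-Nb_N^2=b_N(Na_N-Nb_N)\le\frac{M\varepsilon}{\sqrt N}.
\end{equation}
Hence $\varepsilon\le M/\sqrt N$, and the right-hand side of \eqref{eq:diff} is
at most $M^2/\sqrt N$. This proves the first two bounds in \eqref{eq:coef}: for
$k\ne N$ one of $a_k$, $b_k$ is zero, while for $k=N$ we have
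$Nb_N\le\sqrt N\le Na_N$. The third bound is Lemma~\ref{lem:corner} applied to
$P$.
\end{proof}

\section{Proofs of the asymptotic results}

\subsection{Proof of Proposition~\ref{prop:ext}}
For $|w|>1$,
\[
A_n(\psi(w))=\frac{(P\circ\psi)'(w)}{\sqrt N\,w^n}-1
=\sum_{j\ge0}\Bigl(\frac{(N-j)\,a_{N-j}}{\sqrt N}-\delta_{j0}\Bigr)w^{-j}.
\]
By \eqref{eq:coef}, the $j$th coefficient has modulus at most $M^2/N$ if $j<N$,
and at most $M$ if $j\ge N$. In both cases it is at most $M^2(j+1)/N$. Summing
over $j$ proves the claim with $C=M^2$.\qed

\subsection{Proof of Proposition~\ref{prop:int}}
Let $z\in D$. Cauchy's formula for the derivative of $P\circ\vfi^{-1}$, with the
substitution $\zeta=h(w)$, gives
\[
p_n(z)=\frac{\vfi'(z)}{2\pi i}\int_\T
\frac{P(\psi(w))\,h'(w)}{(h(w)-\vfi(z))^2}\,\diff w .
\]
Insert \eqref{eq:split}. With $F=U\circ\vfi^{-1}$, the term $\cj{U\circ\psi}$
produces the integral $\int_\T\cj{F(\zeta)}(\zeta-\vfi(z))^{-2}\diff\zeta$. This
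is zero, because $\cj F|_\T$ extends to a bounded analytic function in
$|\zeta|>1$. In the remaining term we shrink the circle and integrate by parts,
which yields the exact formula
\begin{equation}\label{eq:rep}
p_n(z)=\frac{\vfi'(z)}{2\pi i}\int_{|w|=t}\frac{B'(w)}{h(w)-\vfi(z)}\,\diff w,
\qquad r(z)<t<1 .
\end{equation}
Moreover, \eqref{eq:coef} shows that
\begin{equation}\label{eq:B}
\Bigl|\frac{B'(w)}{\sqrt N\,w^n}-1\Bigr|\le\frac{M^2}{N(1-|w|)},
\qquad 0<|w|<1 .
\end{equation}

Now fix $z_0\in\Omega^*\cap\cj D$ and put $w_0=\Phi(z_0)$. Near $z_0$ there is a
conformal map $\omega$ with $\omega(z_0)=w_0$, with $h\circ\omega=\vfi$, and with
$|\omega|<1$ at points of $D$. Indeed, if $z_0\in D_1$, we compose $\vfi$ with
the local inverse of $h$ at $w_0$. If $z_0\in L\setminus C(L)$, we continue
$\phi$ across $L$ by Schwarz reflection. In both cases $h'(w_0)\neq0$, and $w_0$
is the only zero of $h-\vfi(z_0)$ in $|w_0|\le|w|\le1$; in the second case this
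is because $h$ is injective on $\T$. Since zeros are isolated, $w_0$ is also the
only zero in $\rho\le|w|\le1$ for some $\rho\in(\mu,|w_0|)$.

Let $\Delta\subset\{|w|>\rho\}$ be an open disk about $w_0$ on which $h$ is
injective. By compactness, if $V$ is a small enough disk about $z_0$, then $V$
contains no corner, $\omega$ is conformal near $\cj V$,
$\omega(\cj V)\subset\Delta$, and
\begin{equation}\label{eq:sep}
|h(w)-\vfi(z)|\ge c\qquad\text{for }z\in V,\ \rho\le|w|\le1,\ w\notin\Delta .
\end{equation}
For $z\in V\cap D$, the point $\omega(z)$ is then the only zero of $h-\vfi(z)$ in
$\rho\le|w|\le1$, and it is simple. So $z\in D_1$ and $\phi_1(z)=\omega(z)$. It
follows that $V\subset\Omega^*$ and $\Phi=\omega$ on $V$. Thus $\Omega^*$ is open
and $\Phi$ is analytic, apart from its pole at infinity. It is injective, since
$h\circ\Phi=\vfi$ and $|\Phi|<1$ on $D_1$, whereas $\Phi=\phi$ and $|\Phi|\ge1$
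elsewhere.

Finally, let $z\in V\cap D$ and move the contour in \eqref{eq:rep} to $|w|=\rho$.
We cross one simple pole, at $\Phi(z)$, and $\vfi'(z)/h'(\Phi(z))=\Phi'(z)$.
Hence
\[
p_n(z)=\Phi'(z)B'(\Phi(z))
+\frac{\vfi'(z)}{2\pi i}\int_{|w|=\rho}\frac{B'(w)}{h(w)-\vfi(z)}\,\diff w .
\]
By \eqref{eq:B} and \eqref{eq:sep}, the last term is $\Ordo(\sqrt N\rho^n)$,
uniformly in $z$. On $V$ we have $|\Phi'|\ge c$ and $|\Phi|\ge\rho'$ for some
$\rho'>\rho$. Dividing by $\sqrt N\,\Phi'\Phi^n$ and using \eqref{eq:B} once
more, we get
\[
|A_n(z)|\le\frac{M^2}{N(1-|\Phi(z)|)}+C\Bigl(\frac{\rho}{\rho'}\Bigr)^n ,
\]
and the proposition follows.\qed

\subsection{Proof of Lemma~\ref{lem:glue}}
The function $|u|^{1/4}$ is subharmonic. So for $|w-w_0|<s$,
\[
|u(w)|^{1/4}\le\frac1{s^2}\int_{|\zeta-w|<s}|u(\zeta)|^{1/4}\,\diffA(\zeta)
\le\frac{K^{1/4}}{s^2}\int_{|\zeta-w_0|<2s}
\frac{\diffA(\zeta)}{\bigl||\zeta|-1\bigr|^{1/2}},
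\]
and the last integral is finite.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
By compactness, it is enough to show that $A_n=\Ordo(1/N)$ uniformly near each
$z_0\in\Omega^*$. For $z_0\in\Omega$ this is Proposition~\ref{prop:ext}, and for
$z_0\in D_1$ it is Proposition~\ref{prop:int}. For $z_0\in L\setminus C(L)$, the
two propositions show that $u=A_n\circ\Phi^{-1}$ satisfies the hypothesis of
Lemma~\ref{lem:glue} with $w_0=\Phi(z_0)$, with $K=C/N$, and with $s$ independent
of $n$. The lemma gives the required bound.\qed

\subsection{Proof of Proposition~\ref{prop:max}}
(i) Let $c_k$ be the coefficient of $w^{-k}$ in the Laurent series of
$\vfi'(z)/(h(w)-\vfi(z))$ in $r(z)<|w|<1$. If $r(z)>0$, this function is not
analytic in any annulus with smaller inner radius: either it has a pole on
$|w|=r(z)$, or $r(z)=\mu$ and a continuation would contradict the minimality of
$\mu$. Hence $\limsup|c_k|^{1/k}=r(z)$. By \eqref{eq:rep},
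$p_n(z)=\sum_{k\ge N}kb_kc_k$, so \eqref{eq:coef} gives
\[
\Bigl|\frac{p_n(z)}{\sqrt N}-c_N\Bigr|\le\frac{M^2}{N}\sum_{k\ge N}|c_k| .
\]
Thus $\limsup|p_n(z)|^{1/n}\le r(z)$. For the converse, fix $t\in(r(z),1)$, so
that $|c_k|t^{-k}\to0$. Given a large $m$, let $N\ge m$ maximize $|c_k|t^{-k}$
over $k\ge m$. Then $\sum_{k\ge N}|c_k|\le|c_N|/(1-t)$, whence
$|p_{N-1}(z)|\ge|c_N|$. Also $|c_N|^{1/N}\ge|c_m|^{1/m}$, because
$|c_m|t^{-m}\le|c_N|t^{-N}\le1$. Letting $m\to\infty$ proves (i).

(ii) Conformal maps preserve angles, so $G$ contains no corner. Let
$z_0\in G\cap D$; we must show that $z_0\in D_1$. If $f(z_0)=0$, then
$p_n=\lambda_n(z-z_0)^n$ for large $n$, so $\phi=\lim p_{n+1}/p_n$ is linear and
$D$ is a disk, which is excluded. By (i), $|f|=r\ge\mu$ near $z_0$. As $f$ is an
open map and $f(z_0)\ne0$, we get $r(z_0)>\mu$.

Let $w_1$ be a zero of $h-\vfi(z_0)$ of modulus $r(z_0)$. For $w$ near $w_1$, the
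point $z=\vfi^{-1}(h(w))$ satisfies $|w|\le r(z)=|f(z)|$, with equality at
$w=w_1$. By the maximum principle, $f(\vfi^{-1}(h(w)))=\tau_1w$ near $w_1$, with
a constant $\tau_1\in\T$. In particular, the zero $w_1$ is simple. If $w_2$ is
also a zero of modulus $r(z_0)$, with constant $\tau_2$, then
$h(u/\tau_1)=\vfi(f^{-1}(u))=h(u/\tau_2)$ for $u$ near $f(z_0)$. By analytic
continuation, $h(u/\tau_1)=h(u/\tau_2)$ for $u\in\T$. Since $h$ is injective on
$\T$, we get $\tau_1=\tau_2$, and so $w_1=f(z_0)/\tau_1=w_2$. Hence
$z_0\in D_1$.\qed

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.V. Ahlfors, Lectures on Quasiconformal Mappings, 2nd ed.,
University Lecture Series 38, Amer. Math. Soc., Providence, RI, 2006.

\bibitem{BS} B. Beckermann, N. Stylianopoulos, Bergman orthogonal polynomials and
the Grunsky matrix, Constr. Approx. 47 (2018) 211--235.

\bibitem{Carleman} T. Carleman, \"Uber die Approximation analytischer Funktionen
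durch lineare Aggregate von vorgegebenen Potenzen, Ark. Mat. Astr. Fys. 17 (1922)
1--30.

\bibitem{Domar} Y. Domar, On the existence of a largest subharmonic minorant of a
given function, Ark. Mat. 3 (1957) 429--440.

\bibitem{DMD} P. Dragnev, E. Mi\~na-D\'iaz, Asymptotic behavior and zero
distribution of Carleman orthogonal polynomials, J. Approx. Theory 162 (2010)
1982--2003.

\bibitem{Hed} H. Hedenmalm, Soft Riemann--Hilbert problems and planar orthogonal
polynomials, Comm. Pure Appl. Math. 77 (2024).

\bibitem{IT} A.R. Its, L.A. Takhtajan, Normal matrix models,
$\bar\partial$-problem, and orthogonal polynomials on the complex plane,
arXiv:0708.3867.

\bibitem{LSS} A.L. Levin, E.B. Saff, N. Stylianopoulos, Zero distribution of
Bergman orthogonal polynomials for certain planar domains, Constr. Approx. 19
(2003) 411--435.

\bibitem{MS} V. Maymeskul, E.B. Saff, Zeros of polynomials orthogonal over
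regular $N$-gons, J. Approx. Theory 122 (2003) 129--140.

\bibitem{MD08} E. Mi\~na-D\'iaz, An asymptotic integral representation for
Carleman orthogonal polynomials, Int. Math. Res. Notices (2008).

\bibitem{MD09} E. Mi\~na-D\'iaz, On the asymptotic behavior of Faber polynomials
for domains with piecewise analytic boundary, Constr. Approx. 29 (2009) 421--448.

\bibitem{MW} E. Mi\~na-D\'iaz, A. Wennman, Asymptotics of Bergman polynomials for
domains with reflection-invariant corners, arXiv:2404.09335.

\bibitem{Sty} N. Stylianopoulos, Strong asymptotics for Bergman polynomials over
domains with corners and applications, Constr. Approx. 38 (2013) 59--100.

\bibitem{Suetin} P.K. Suetin, Polynomials Orthogonal over a Region and Bieberbach
Polynomials, Proc. Steklov Inst. Math., Amer. Math. Soc., Providence, RI, 1974.

\end{thebibliography}
\end{document}
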